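\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\Z{\mathbb Z}
\def\N{\mathbb N}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Q{\mathbb Q}
\DeclareMathOperator{\re}{Re}
\newcommand{\decdot}{\raisebox{0.1ex}{\textbf{.}}}

\begin{document}

\title{Representations of zero and Pisot numbers: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\beta>1$ be a real base and let $M\ge\lceil\beta\rceil-1$ be an integer. Frougny and Pelantov\'a proved that the representations of $0$ with digits in $\{-M,\ldots,M\}$ are recognized by a finite B\"uchi automaton exactly when $\beta$ is a Pisot number. Their proof is a reduction to a theorem of Akiyama and Komornik on the spectrum of $\beta$, which carries the difficulty.

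We give a short self-contained proof, which yields the Akiyama--Komornik theorem too. A single construction, guided by a linear form vanishing on the integers, excludes all other conjugates of modulus at least $1$. The criterion linking the spectrum of a complex base to rigid representations of $0$ is obtained from K\"onig's lemma.
\end{abstract}

\section{Introduction}

In the numeration systems with a real base $\beta>1$, which go back to R\'enyi~\cite{Ren}, a number usually has many representations. Two of them differ, digit by digit, by a representation of $0$. For an integer $M\ge1$ one is thus led to ask whether a finite automaton can recognize
$$Z_{\beta,M}=\Bigl\{z_1z_2\cdots \mid z_i\in\{-M,\ldots,M\},\ \sum_{i\ge1}z_i\beta^{-i}=0\Bigr\}.$$
The complete answer was conjectured in~\cite{FrSak2010} and proved by Frougny and Pelantov\'a.

\begin{theorem}[{\cite[Theorem 4.3]{FP}}]\label{main}
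For $\beta>1$, each of the following implies the other two:
\begin{enumerate}
\item for every integer $M\ge1$, some finite B\"uchi automaton recognizes $Z_{\beta,M}$;
\item for at least one integer $M\ge\lceil\beta\rceil-1$, some finite B\"uchi automaton recognizes $Z_{\beta,M}$;
\item $\beta$ is a Pisot number.
\end{enumerate}
\end{theorem}

With $\lceil\beta\rceil$ in place of $\lceil\beta\rceil-1$, this was known from~\cite{Fr1992,BeFr,FrSak1999}. The optimal bound is reached in~\cite{FP} by means of the \emph{spectrum}
$$S_A(\beta)=\Bigl\{\sum_{k=0}^n a_k\beta^k\mid n\in\N,\ a_k\in A\Bigr\}$$
and of \emph{rigid} representations of $0$, see Definition~\ref{defrigid}.

\begin{theorem}[\cite{FP,CCMP}]\label{spectrum}
For $\beta\in\C$ with $|\beta|>1$ and a finite alphabet $A\subset\C$, each of the following implies the other two:
\begin{enumerate}
\item $S_A(\beta)$ has no accumulation point;
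\item some finite B\"uchi automaton recognizes the set of $(\beta,A)$-representations of~$0$;
\item no $(\beta,A)$-representation of $0$ is rigid.
\end{enumerate}
\end{theorem}

The equivalence of (1) and (3) is \cite[Theorem 3.5]{FP}. That of (1) and (2) is \cite[Theorem 4.2]{FP} for $\beta>1$ and $A=\{-M,\ldots,M\}$, and is due to Charlier, Cisternino, Mas\'akov\'a and Pelantov\'a~\cite{CCMP} in general.

To pass from Theorem~\ref{spectrum} to Theorem~\ref{main}, one must know that the spectrum on $\{-M,\ldots,M\}$ of a non-Pisot number $\beta<M+1$ has an accumulation point. This is the hard step. It is quoted in~\cite{FP} from Akiyama and Komornik~\cite{AK}, who completed work of Erd\H{o}s and Komornik~\cite{EK}. Feng's density theorem~\cite{Feng} implies it, but depends on~\cite{AK}. Recently Bandt and Meyer~\cite[Theorem 4]{BM} gave a more direct route to the Pisot property, based on Pisot's theorem and Meyer sets. It needs a hypothesis on the alphabet $\{-4M,\ldots,4M\}$, and so does not give Theorem~\ref{main}.

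\bigskip

In this paper we prove both theorems, hard step included, without using any of these results. The contribution lies in Lemma~\ref{prefix} and Proposition~\ref{key}, which replace \cite[Section 3]{AK} and the lemmas of~\cite{EK} quoted there.

We keep the strategy of~\cite{EK,AK}. From a conjugate $\gamma\ne\beta$ with $|\gamma|\ge1$, one builds a representation of $0$ whose digits have signs prescribed by a linear form. As in~\cite{AK}, it has an initial run of extremal digits. In~\cite{AK} the form is chosen according to the position of $\gamma$, the length of the run is fitted to the resulting signs, and positive $\gamma$ is handled apart. For $|\gamma|=1$ two more arguments follow: a concatenation if the representation is finite, and an estimate of slopes of chords if it is infinite.

Here the form is built from $\sigma(x)-x$, where $\sigma$ is the embedding sending $\beta$ to $\gamma$. It vanishes on the integers, so one digit can be adjusted at no cost. As a result the length of the run depends only on $\beta$ and $M$, and the same construction serves for every $\gamma$. For $|\gamma|=1$ the contradiction is simply that finitely many lines cannot cover a circle.

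Theorem~\ref{spectrum} is proved in Section~\ref{secspec}. Theorem~\ref{main} is proved in Section~\ref{secmain}, independently of Section~\ref{secspec}.

\section{Preliminaries}

\subsection{Words and automata}

A finite \emph{B\"uchi automaton} over $A$ is a finite directed graph with edges labeled in $A$, in which some vertices (or \emph{states}) are marked as initial and some as terminal. It need not be deterministic. It \emph{recognizes} the labels of the \emph{successful} paths, that is, of the infinite paths which begin at an initial state and visit terminal states infinitely often.

We use K\"onig's lemma in this form: if an infinite set of finite words on a finite alphabet is closed under taking prefixes, then it contains all the prefixes of some infinite word.

\subsection{Numeration}

Let $|\beta|>1$, let $A\subset\C$ be finite and non-empty, and put
$$\alpha=\max_{a\in A}|a|,\qquad H=\frac{\alpha}{|\beta|-1}.$$
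We write $\overline a$ for the digit $-a$. The \emph{value} of a finite word $w=w_1\cdots w_n$ is $[w]=\sum_{i=1}^n w_i\beta^{n-i}$. The empty word has value $0$, and the values of the non-empty words on $A$ make up $S_A(\beta)$. An infinite word $z=z_1z_2\cdots$ on $A$ is a \emph{$(\beta,A)$-representation} of the number
$$0\decdot z=\sum_{i\ge1}z_i\beta^{-i}=\lim_{n\to\infty}\beta^{-n}[z_1\cdots z_n].$$

Let $Z$ be the set of representations of $0$, and let $R$ be the set of values of their prefixes. For $w$ finite and $z$ infinite,
\begin{equation}\label{tail}
wz\in Z\iff [w]=-0\decdot z .
\end{equation}
Hence $R$ is a subset of $S_A(\beta)\cup\{0\}$ bounded by $H$. Conversely, an infinite word whose prefixes have bounded values lies in $Z$.

The next lemma goes back to Frougny~\cite{Fr1992}. We include a proof.

\begin{lemma}\label{auto}
Some finite B\"uchi automaton recognizes $Z$ if and only if $R$ is finite.
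\end{lemma}

\begin{proof}
If $R$ is finite, take $R\cup\{0\}$ as set of states, all terminal, with initial state $0$ and an edge labeled $a$ from $s$ to $t$ whenever $t=\beta s+a$. Every word of $Z$ is recognized. The prefixes of a recognized word have bounded values, so this word lies in $Z$.

Conversely, let a finite automaton recognize $Z$. Suppose that successful paths labeled $wz$ and $w'z'$ are in the same state after reading $w$ and $w'$. Then $w'z$ is recognized too, and $[w]=[w']$ by~\eqref{tail}. So $R$ has at most as many elements as there are states.
\end{proof}

When $1<\beta\le M+1$ and $A=\{-M,\ldots,M\}$, we have $H=M/(\beta-1)\ge1$, and it is classical that
\begin{equation}\label{cover}
[0,H]=\bigl\{0\decdot v_1v_2\cdots\mid v_i\in\{0,\ldots,M\}\bigr\}.
\end{equation}
Indeed, the intervals $[v,v+H]$ for $v=0,\ldots,M$ cover $[0,M+H]=[0,\beta H]$. So for $x\in[0,H]$ there is a digit $v$ with $\beta x-v\in[0,H]$, and one iterates.

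\subsection{Numbers}

An algebraic integer $\beta>1$ is a \emph{Pisot number} if its other conjugates lie in the open unit disc. Each conjugate $\gamma$ of an algebraic number $\beta>1$ gives a field embedding $\sigma:\Q(\beta)\to\C$ with $\sigma(\beta)=\gamma$. As $\sigma$ is injective, $\gamma$ is not a root of unity. In particular, if $|\gamma|=1$, every point of the unit circle is the limit of a subsequence of $(\gamma^{-k})_{k\in\N}$.

The following fact is well known, see Garsia~\cite{Garsia}.

\begin{lemma}\label{pisot}
If $\beta$ is a Pisot number and $A\subset\Z$, then every bounded subset of $S_A(\beta)$ is finite.
\end{lemma}

\begin{proof}
For $s\in S_A(\beta)$ and each conjugate $\gamma\neq\beta$ we have $|\sigma(s)|\le\alpha/(1-|\gamma|)$. A bounded subset thus consists of algebraic integers of bounded degree with all conjugates bounded. Only finitely many minimal polynomials are possible.
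\end{proof}

\section{Spectrum and rigidity}\label{secspec}

In this section the base and the digits are complex.

\begin{definition}\label{defrigid}
A finite word on $A$ is \emph{reduced} if no shorter word on $A$ has the same value. A representation of $0$ is \emph{rigid} if all its prefixes are reduced.
\end{definition}

A prefix of a reduced word is reduced, because $[w]=[w']$ implies $[wa]=[w'a]$. The idea of using shortest words in the proof below comes from~\cite{FP}.

\begin{proof}[Proof of Theorem~\ref{spectrum}]
$(1)\Rightarrow(2)$ \ The bounded set $R\subset S_A(\beta)\cup\{0\}$ is finite, and Lemma~\ref{auto} applies.

$(2)\Rightarrow(3)$ \ By Lemma~\ref{auto}, every word of $Z$ has two prefixes with the same value. The longer one is not reduced.

$(3)\Rightarrow(1)$ \ Suppose that a disc $|s|\le K$ contains infinitely many points of the spectrum. We may take $K\ge H$. There are infinitely many reduced words $w$ with $|[w]|\le K$. They form a set closed under taking prefixes, since $|[wa]|\le K$ implies $|[w]|\le(K+\alpha)/|\beta|\le K$. K\"onig's lemma gives an infinite word whose prefixes are reduced and have bounded values. It is a rigid representation of $0$.
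\end{proof}

\begin{remark}
The definition in~\cite{FP} compares each prefix of length $j\ge2$ with the words of length $j-1$ only. If $0\in A$, padding with zeros shows that it agrees with Definition~\ref{defrigid}. If $0\notin A$ it asks for less, so an accumulation point still gives a rigid representation in that sense. The converse, for that definition, does need $0\in A$. Take the golden ratio $\beta$ and $A=\{\overline1,1\}$. The spectrum has no accumulation point by Lemma~\ref{pisot}, and $(1\overline1\,\overline1)^\omega\in Z$. Yet words of lengths $j$ and $j-1$ never have the same value, since the unit $\beta^{j-1}$ is not in $2\Z[\beta]$.
\end{remark}

\section{Automata and Pisot numbers}\label{secmain}

From now on $\beta>1$ is real and $A=\{-M,\ldots,M\}$, so that $Z=Z_{\beta,M}$.

\subsection{Construction of a representation of $0$}

We first find a word whose value is small and is moved by $\sigma$. The argument is that of the Enestr\"om--Kakeya theorem; compare Brauer~\cite{Brauer}.

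\begin{lemma}\label{prefix}
Let $\beta<M+1$ be algebraic, and let $\gamma=\sigma(\beta)\ne\beta$ be a conjugate with $|\gamma|\ge1$. There is $n\ge1$ such that $y=[1\overline M^{\,n}]$ satisfies $-M<y\le0$ and $\sigma(y)\ne y$.
\end{lemma}

\begin{proof}
The numbers $r_k=[1\overline M^{\,k}]$ satisfy $r_0=1$ and $r_{k+1}=\beta r_k-M$. Thus $r_k=H-(H-1)\beta^k$, which decreases strictly to $-\infty$ because $H>1$. Let $y=r_n$ be the first term which is $\le0$. Then $y=\beta r_{n-1}-M>-M$.

Put $x=1/\gamma$. From $\sigma(r_{k+1})-r_{k+1}=\gamma(\sigma(r_k)-r_k)+(\gamma-\beta)r_k$ we get
$$\sigma(y)-y=(\gamma-\beta)\gamma^{n-1}\sum_{k=0}^{n-1}r_kx^k .$$
The last sum is not zero. Indeed
$$(1-x)\sum_{k=0}^{n-1}r_kx^k=\sum_{k=1}^{n-1}(r_{k-1}-r_k)(1-x^k)+r_{n-1}(1-x^n),$$
and each term on the right has positive real part, since $|x|\le1$ and $x$ is not a root of unity.
\end{proof}

\begin{proposition}\label{key}
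If $\beta<M+1$ and $R$ is finite, then $\beta$ is a Pisot number.
\end{proposition}

\begin{proof}
By~\eqref{cover} we can write $1=0\decdot t_1t_2\cdots$, and then $1\overline{t_1}\,\overline{t_2}\cdots\in Z$. Two non-empty prefixes of this word have the same value. This is a monic equation for $\beta$ over $\Z$, so $\beta$ is an algebraic integer.

Suppose that $\gamma=\sigma(\beta)\neq\beta$ is a conjugate with $|\gamma|\ge1$. Take $n$ and $y$ from Lemma~\ref{prefix}, and define a $\Q$-linear map $f:\Q(\beta)\to\R$ by
$$f(x)=\re\frac{\sigma(x)-x}{\delta},\qquad\text{where }\ \delta=\sigma(y)-y .$$
Then $f(y+b)=1$ for \emph{every} integer $b$.

\medskip\noindent\emph{The digits.}
Let $u_i=M$ if $f(\beta^{-i})>0$ and $u_i=0$ otherwise, and put $u=0\decdot u_1u_2\cdots\in[0,H]$. Let $b$ be the least non-negative integer with $u+y+b\ge0$. As $y>-M$, we have $b\le M$. Moreover $u+y+b\le H$: this number is at most $u$ if $b=0$, and less than $1$ otherwise. By~\eqref{cover},
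$$u+y+b=0\decdot v_1v_2\cdots\qquad\text{with } v_i\in\{0,\ldots,M\}.$$
The digits $z_i=u_i-v_i$ belong to $A$ and satisfy
$$0\decdot z_1z_2\cdots=-(y+b)\qquad\text{and}\qquad z_if(\beta^{-i})\ge0\ \text{ for all } i\ge1 .$$
The word $w=1\overline M^{\,n-1}(b-M)$ on $A$ has value $y+b$. By~\eqref{tail}, $wz_1z_2\cdots$ lies in $Z$, so all the numbers $s_k=[wz_1\cdots z_k]$ lie in $R$.

\medskip\noindent\emph{The contradiction.}
The sequence
$$f(\beta^{-k}s_k)=f\Bigl(y+b+\sum_{i=1}^kz_i\beta^{-i}\Bigr)=1+\sum_{i=1}^kz_if(\beta^{-i})$$
is non-decreasing, so it has a limit $\ell\in[1,+\infty]$. Since $\beta^{-k}s_k\to0$, the definition of $f$ gives
\begin{equation}\label{limit}
\re(c_k\gamma^{-k})\to\ell ,
\end{equation}
where $c_k=\sigma(s_k)/\delta$ stays in the finite set $C=\sigma(R)/\delta$. In particular $\ell$ is finite.

If $|\gamma|>1$, then \eqref{limit} gives $\ell=0$, which is false. If $|\gamma|=1$, let $\zeta$ be any point of the unit circle. Along some subsequence, $\gamma^{-k}\to\zeta$ and $c_k$ is constant. Hence $\re(c\zeta)=\ell$ for some $c\in C$, and $c\ne0$ because $\ell\neq0$. The unit circle is then covered by the finitely many lines $\{\zeta\mid\re(c\zeta)=\ell\}$, $c\in C\setminus\{0\}$, which is impossible.
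\end{proof}

\subsection{Recognizability}

\begin{proof}[Proof of Theorem~\ref{main}]
$(1)\Rightarrow(2)$ is trivial.

$(2)\Rightarrow(3)$ \ The bound on $M$ means that $\beta\le M+1$. If $\beta=M+1$, it is an integer, hence a Pisot number. Otherwise apply Lemma~\ref{auto} and Proposition~\ref{key}.

$(3)\Rightarrow(1)$ \ For every $M$, the bounded set $R$ is finite by Lemma~\ref{pisot}, and Lemma~\ref{auto} applies.
\end{proof}

The result which served as input in~\cite{FP} is now a consequence.

\begin{corollary}[Akiyama and Komornik~\cite{AK}]
The bases $\beta>1$ whose spectrum on $\{-M,\ldots,M\}$ has an accumulation point are exactly the non-Pisot numbers less than $M+1$.
\end{corollary}

\begin{proof}
For such a base, the bounded set $R\subset S_A(\beta)$ is infinite by Proposition~\ref{key}. Pisot numbers, among them $M+1$, are excluded by Lemma~\ref{pisot}. If $\beta>M+1$ then $H<1$, and a word of length $k+1$ with non-zero first digit has a value of modulus at least $(1-H)\beta^k$. Bounded subsets of the spectrum are therefore finite.
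\end{proof}

\section{Comments}

\begin{itemize}
\item If $M\ge\lceil\beta\rceil$, Lemma~\ref{prefix} is immediate, with $n=1$ and $y=\beta-M$. That lemma is thus the whole cost of lowering the bound to $\lceil\beta\rceil-1$.

\item The second application in~\cite{FP}, to on-line division, uses the equivalence of (1) and (3) in Theorem~\ref{spectrum} but not the theorem of~\cite{AK}. We have not revisited it. Nor do we reprove Feng's stronger theorem~\cite{Feng} that the spectrum of a non-Pisot number $\beta<M+1$ is dense.

\item Lemma~\ref{prefix} and the choice of $b$ both use the order of $\R$. The method does not, as it stands, address the question of~\cite{FP} on the least $M$ for which the spectrum of a non-Pisot complex base has an accumulation point.
\end{itemize}

\end{document}
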